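\documentclass[reprint,amsmath,amssymb,aps,pre]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Retrieval Beyond Signal Dominance in Dense Associative Memories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dense associative memories with a log-sum-exp energy store $P=e^{\alpha N}$ random patterns in $N$ neurons. For spherical patterns and interaction strength $\lambda$, the accepted capacity is the load $\alpha_1(\lambda)$ at which a pattern ceases to dominate the softmax. We prove that retrieval continues beyond this load. The mean force of the other patterns is radial, so the signal only has to exceed their fluctuations. The exact capacity is $\alpha_1(2\lambda)$ when the state is normalized at each step. Without normalization, patterns are recovered up to a scale factor until $\alpha_1(2\sqrt{\lambda(\lambda-1)})$, for $\lambda>4/3$. We also obtain the exact radius of attraction against worst-case cues, for a typical pattern and for all patterns. For random cues, we disprove the conjecture that the basin coincides with the region of one-step retrieval, and we compute the exponential growth rate of the retrieval time.
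\end{abstract}

\maketitle

\section{Introduction}

Hopfield's associative memory repairs a corrupted pattern by descending an energy function \cite{hopfield}. With pairwise Hebbian couplings, $N$ neurons hold about $0.14N$ random patterns \cite{ags}. Higher-order couplings make this number polynomial in $N$ \cite{gardner,krotov}, and exponential ones make it exponential \cite{demircigil,ramsauer}. The continuous model of Ref.~\cite{ramsauer} has attracted particular interest because its update is an attention layer \cite{vaswani}.

Lucibello and M\'ezard \cite{LM} analyzed this model through a Random Energy Model (REM) \cite{derrida}. For spherical patterns they found a single threshold $\alpha_1(\lambda)$ for the retrieval of a typical pattern and of all patterns. They computed the angle from which a random cue is retrieved in one step, conjectured that it is the boundary of the basin, and left worst-case cues open. Later work treated structured patterns \cite{achilli} and positive temperature \cite{petrova1,ota,petrova2}. The recent study \cite{petrova2}, in which the state is confined to the sphere, again finds $\alpha_1(\lambda)$ at zero temperature. These thresholds all mark the point where the weight of one pattern is overtaken by the total weight of the others.

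We take $P=\lfloor e^{\alpha N}\rfloor$ patterns $\bxi^\mu=\sqrt N e_\mu$, with $e_\mu$ independent and uniform on the unit sphere of $\mathbb R^N$. The energy is
\begin{equation}
E(\bx)=-\frac1\lambda\log\sum_\mu e^{\lambda\bx\cdot\bxi^\mu}+\frac12|\bx|^2 .
\end{equation}
Write $\bx=\sqrt N\rho\,n$ with $|n|=1$, put $u=\lambda\rho$, and define
\begin{equation}
Z(u,n)=\sum_\mu e^{Nu\,n\cdot e_\mu},\quad
F(u,n)=\frac1Z\sum_\mu e_\mu e^{Nu\,n\cdot e_\mu}.
\end{equation}
Starting from a cue $n_0$ with $\rho_0=1$, we study two dynamics:
\begin{align}
\text{free:}\quad&\rho_{t+1}n_{t+1}=F(\lambda\rho_t,n_t),\\
\text{projected:}\quad& n_{t+1}=\frac{F(\lambda,n_t)}{|F(\lambda,n_t)|},\quad\rho_{t+1}=1 .
\end{align}
The first is the gradient descent of Refs.~\cite{ramsauer,LM}. The second is its version on the sphere \cite{santos}. If $F=0$, we leave $n$ unchanged.

A cue \emph{retrieves} pattern $\mu$ if $\rho_t$ stays above a positive constant and $\limsup_t\angle(n_t,e_\mu)\le e^{-\kappa N}$ for some constant $\kappa>0$. It \emph{fails} if, for some $\vartheta>0$ independent of $N$, the trajectory eventually satisfies $\rho_t<\vartheta$ or $\angle(n_t,e_\mu)>\vartheta$. For the free dynamics, this definition allows the output to be rescaled to the known norm of the patterns. As in the classical theory of error correction \cite{komlos}, a pattern is \emph{stored} if all cues within a fixed positive angle retrieve it. We write w.h.p.\ for ``with probability tending to one as $N\to\infty$''.

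We determine the capacity and the worst-case radius of attraction for both dynamics, and then turn to random cues. The main text explains the mechanism and states the results. The Appendices contain the proofs.

\section{Retrieval of a typical pattern}

We first recall the REM quantities of Ref.~\cite{LM}. The overlap of a fixed unit vector with a random pattern has rate function $s(\ve)=-\frac12\log(1-\ve^2)$. Its Legendre transform is
\begin{equation}
\zeta(u)=u\,m(u)-s(m(u)),\quad m(u)=\frac{2u}{1+\sqrt{1+4u^2}},
\end{equation}
where $m=\zeta'$ solves $u=m/(1-m^2)$. The largest of $P$ overlaps is close to $\ve_*=\ve_*(\alpha)=\sqrt{1-e^{-2\alpha}}$. At fixed $n$ one has $Z=e^{Nu\phi(u)+o(N)}$, with
\begin{equation}
\phi(u)=\begin{cases}(\alpha+\zeta(u))/u,&u<\lambda_*,\\ \ve_*,&u\ge\lambda_*,\end{cases}
\qquad \lambda_*=\frac{\ve_*}{1-\ve_*^2}.
\end{equation}
The function $\phi$ is continuous, and strictly decreasing until condensation sets in at $\lambda_*$. A pattern with overlap $c$ dominates $Z$ when $c>\phi(u)$. This is possible precisely when $\alpha$ is below the increasing function
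\begin{equation}
\alpha_1(u)=u-\zeta(u).
\end{equation}

Domination of $Z$ is more than retrieval requires. Split the numerator of $F$ as
\begin{equation}
ZF=e^{Nuc}e_1+\text{mean}+\text{fluctuation},\quad c=n\cdot e_1 .
\label{eq:split}
\end{equation}
By rotational symmetry, the mean contribution of the other patterns is parallel to $n$. It slows the motion of $n$ but does not deflect it. The fluctuation has the size of the square root of the sum of the squared weights. That sum is a REM at inverse temperature $2u$, so the fluctuation is of order $e^{Nu\phi(2u)}$. The direction therefore moves toward $e_1$ as soon as $c>\phi(2u)$.

The role of $2u$ in REM fluctuations is known \cite{bkl}, and it appears in high-dimensional kernel density estimation \cite{biroli}. Signal-to-noise arguments based on the variance have also been used for binary exponential networks \cite{albanese}. Here the estimate has to hold along trajectories that depend on the patterns and last exponentially long.

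It remains to identify $u$. In the projected dynamics $u=\lambda$. In the free dynamics, while no pattern dominates, the norm follows $\rho\mapsto m(\lambda\rho)$. For $\lambda\le1$ it collapses to zero. For $\lambda>1$ the origin is unstable, and the norm tends to $\rho_\infty=\sqrt{1-1/\lambda}$. We therefore set
\begin{equation}
u_\infty=\begin{cases}\lambda,&\text{projected},\\ \sqrt{\lambda(\lambda-1)},&\text{free, }\lambda>1,\\ 0,&\text{free, }\lambda\le1,\end{cases}
\end{equation}
and
\begin{equation}
\Lambda=\max\{\lambda,2u_\infty\}.
\end{equation}
The first entry accounts for retrieval in the first step, and the second for the slow drift. Appendix~\ref{app:retrieval} proves the following criterion.

\begin{proposition}\label{prop}
Fix $\alpha,\lambda,\delta>0$. W.h.p., simultaneously for all $\mu$, every cue such that
\begin{equation}
n_0\cdot e_\mu\ge\max\Big\{\phi(\Lambda),\ \max_{\nu\ne\mu}n_0\cdot e_\nu\Big\}+\delta
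\label{eq:criterion}
\end{equation}
retrieves pattern $\mu$.
\end{proposition}

This criterion gives the exact radius of attraction. With the convention $\arccos\phi=0$ for $\phi\ge1$, let
\begin{equation}
\Theta=\min\Big\{\arccos\phi(\Lambda),\ \tfrac12\arccos\ve_*(\alpha)\Big\}.
\end{equation}

\begin{theorem}\label{thm:typ}
Fix $\alpha,\lambda>0$ and $0<\theta<\pi/2$. If $\theta<\Theta$, then w.h.p.\ every cue within angle $\theta$ of $e_1$ retrieves pattern~1. If $\theta>\Theta$, then w.h.p.\ some cue within angle $\theta$ fails. In particular, the capacity for a typical pattern is $\alpha_1(\Lambda)$.
\end{theorem}

The first assertion follows from Proposition~\ref{prop}. Indeed, the nearest other pattern lies at angle $\arccos\ve_*+o(1)$ from $e_1$, so the triangle inequality gives Eq.~\eqref{eq:criterion} throughout the cap. The second assertion concerns infinite times. We prove it in Appendix~\ref{app:fail} by showing that the fluctuations create an energy barrier around the pattern.

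\section{Retrieval of all patterns}

The closest pair of patterns has overlap $\ve_*(2\alpha)+o(1)$. Define
\begin{equation}
\Theta_{\rm all}=\min\Big\{\arccos\phi(\Lambda),\ \tfrac12\arccos\ve_*(2\alpha)\Big\},
\end{equation}
where $\phi$ is still evaluated at load $\alpha$.

\begin{theorem}\label{thm:all}
Fix $0<\theta<\pi/2$. If $\theta<\Theta_{\rm all}$, then w.h.p.\ each of the $P$ patterns is retrieved from every cue within angle $\theta$ of it. If $\theta>\Theta_{\rm all}$, then w.h.p.\ some pattern has a failing cue within angle $\theta$. The capacity for all patterns is therefore
\begin{equation}
\alpha_c(\lambda)=\alpha_1(\Lambda).
\label{eq:cap}
\end{equation}
\end{theorem}

The first assertion again follows from the triangle inequality, because Proposition~\ref{prop} covers all $\mu$ at once. For the second, suppose that $\Theta_{\rm all}=\arccos\phi(\Lambda)$. Then $\Theta=\Theta_{\rm all}$, and Theorem~\ref{thm:typ} applies. Otherwise the midpoint of the closest pair lies within $\theta$ of both its members. Their separation is bounded away from zero. They cannot both be approached, since the criterion below excludes one of them. More precisely, move the midpoint by a small fixed angle toward one member, staying within $\theta$ of the other. The pair can be chosen at any overlap slightly below $\ve_*(2\alpha)$, and the argument of Appendix~\ref{app:near} shows that this cue retrieves the nearer member.

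\section{Basins of attraction}

A \emph{random cue at overlap $c\in(0,1)$} is drawn uniformly from the cap $\{n:n\cdot e_1\ge c\}$, independently of the other patterns. Its overlap with $e_1$ is $c+o(1)$. The conjecture of Ref.~\cite{LM} places the boundary of the basin at $c=\phi(\lambda)$. For fixed $0<\vartheta<\arccos c$, let $T$ be the first time at which $\angle(n_t,e_1)\le\vartheta$.

\begin{theorem}\label{thm:rand}
For a random cue at overlap $c$, the following hold w.h.p.

(a) If $c>\phi(\lambda)$, the cue retrieves pattern~1 and $T=1$.

(b) If $\phi(\Lambda)<c<\phi(\lambda)$, the cue retrieves pattern~1, and
\begin{equation}
\frac1N\log T=\alpha+\zeta(u_\infty)-u_\infty c+o(1).
\label{eq:time}
\end{equation}
In the free dynamics, the final norm is $1-o(1)$ if $\alpha<\alpha_1(u_\infty)$, and $\rho_\infty+o(1)$ if $\alpha>\alpha_1(u_\infty)$.

(c) If $c<\ve_*$, or if $u_\infty=0$ and $c<\phi(\lambda)$, then for some fixed $\vartheta'>0$ the trajectory does not settle in the region $\rho\ge\vartheta'$, $\angle(n,e_1)\le\vartheta'$.

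(d) If $u_\infty>0$ and $\ve_*\le c<\phi(\Lambda)$, then for each fixed $\delta>0$ one has $\angle(n_t,n_0)\le\delta$ for all $t\le e^{N(\gamma_\infty-\delta)}$, where
\begin{equation}
\gamma_\infty=u_\infty[\phi(u_\infty)-\phi(2u_\infty)]>0 .
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:random}. Part (b) disproves the conjecture whenever $\Lambda>\lambda$, $\lambda<\lambda_*$ and $\alpha<\alpha_1(u_\infty)$, and in this range the output needs no rescaling.

When $\Lambda\ge\lambda_*$, the critical overlap is exactly $\ve_*$. The network then performs as well as nearest-neighbor decoding, even if the REM at the working temperature is uncondensed. For the free dynamics with $\lambda\le1$, the conjectured value $\phi(\lambda)$ is correct. In the remaining case, $u_\infty>0$ and $\Lambda<\lambda_*$, we only locate the infinite-time threshold for random cues in $[\ve_*,\phi(\Lambda)]$. We expect the upper end to be exact, but we have not proved this. Theorems~\ref{thm:typ} and~\ref{thm:all} have no such gap.

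\section{Applications to the two dynamics}

For the \emph{projected dynamics}, Eq.~\eqref{eq:cap} gives $\alpha_c=\alpha_1(2\lambda)$, which exceeds $\alpha_1(\lambda)$ at every $\lambda$. Since $\alpha_1(u)\sim u$ at small $u$, the capacity exponent doubles at weak interaction. Since $\alpha_1(u)=\frac12\log u+\frac12+o(1)$ at large $u$, it gains $\frac12\log2$ at strong interaction. Table~\ref{tab} lists some values.

\begin{table}[b]
\caption{The threshold $\alpha_1(\lambda)$ of Ref.~\cite{LM} and the capacity given by Eq.~\eqref{eq:cap}.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\lambda$&$\alpha_1(\lambda)$&free&projected\\
\colrule
$1/2$&0.387&0.387&0.623\\
$1$&0.623&0.623&0.909\\
$2$&0.909&1.064&1.224
\end{tabular}
\end{ruledtabular}
\end{table}

The long time in Eq.~\eqref{eq:time} comes from the small steps of the update. Suppose that $n$ is instead rotated by a fixed angle $\vartheta/2$ along the tangential part of $F(\lambda,n)$. Then every cue satisfying Eq.~\eqref{eq:criterion} with $\Lambda=2\lambda$ comes within $\vartheta$ of its pattern in $O(1/\vartheta)$ steps, independently of $N$ (Appendix~\ref{app:retrieval}).

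For the \emph{free dynamics}, the gain starts at $\lambda=4/3$, where $2u_\infty=\lambda$, and it also tends to $\frac12\log2$. Between $\alpha_1(\lambda)$ and $\alpha_c$, the state approaches $\rho_\infty\bxi^\mu$. The threshold of Ref.~\cite{LM} thus remains correct if rescaling of the output is forbidden. Its basin conjecture fails even under that convention. At $\lambda=2$ and $\alpha=0.7$, for example, one has $\phi(\lambda)\simeq0.896$, $\phi(\Lambda)\simeq0.871$ and $\alpha_1(u_\infty)\simeq0.761$. Random cues with overlap between the first two numbers approach $\bxi^1$ itself.

\section{Conclusions}

The zero-temperature capacity of the spherical dense associative memory is set by the fluctuations of the softmax background. This gives a larger capacity than signal dominance predicts, and closed formulas for the worst-case radii of attraction. The additional energy wells are exponentially shallow. We do not expect them to survive a fixed positive temperature, so there is no conflict with the thermal boundaries of Ref.~\cite{petrova2}. It remains to settle the infinite-time fate of the cues in Theorem~\ref{thm:rand}(d), and to treat ensembles with fluctuating norms or without rotational symmetry.

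\onecolumngrid
\appendix

\section{Uniform control of the noise}\label{app:noise}

Throughout, $C$ and $\kappa$ denote positive constants independent of $N$, and $N$ is large.

\subsection{Overlaps and truncated means}

The overlap $\ve$ of a fixed unit vector with a pattern has density $C_Ne^{-(N-3)s(\ve)}$, with $C_N$ of order $\sqrt N$. A cap $\{n\cdot e\ge c\}$ with $0<c<1$ therefore has measure $e^{-Ns(c)+o(N)}$. The overlaps $e_\mu\cdot e_\nu$, $\mu<\nu$, are pairwise independent. First and second moments give, in probability,
\begin{equation}
\max_{\nu\ge2}n\cdot e_\nu\to\ve_*(\alpha),\qquad \max_{\mu\neq\nu}e_\mu\cdot e_\nu\to\ve_*(2\alpha),
\label{eq:max}
\end{equation}
for any $n$ independent of $e_2,\dots,e_P$, including $n=e_1$.

Let
\begin{equation}
\psi(u)=u\phi(u)=\max_{|\ve|\le\ve_*}[\alpha-s(\ve)+u\ve],\qquad\text{so that}\quad\psi'(u)=\min\{m(u),\ve_*\}.
\end{equation}
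For $b\in[\ve_*,1]$, introduce the truncated weight $k_{u,b}(\ve)=e^{Nu\min\{\ve,b\}}$ and the means $M_0=P\,\E\, k_{u,b}(\ve)$ and $M_1=P\,\E[\ve\, k_{u,b}(\ve)]$. The weight is nondecreasing and $\ve$ is symmetric, so $0\le M_1\le M_0$.

The exponent $\alpha-s(\ve)+u\min\{\ve,b\}$ is at most $\psi(u)$ for $|\ve|\le\ve_*$, and at most $ub$ elsewhere. It is strongly concave, with maximum at $\min\{m(u),b\}$. Hence, uniformly in $b$ and in $0\le u\le2\lambda$,
\begin{equation}
M_0\le C\sqrt N\,e^{N\max\{\psi(u),ub\}},\qquad M_1/M_0=\min\{m(u),b\}+o(1).
\label{eq:means}
\end{equation}

\subsection{A bound valid at every state}

Put $\sigma(u,b)=\max\{\psi(2u)/2,\,ub\}$. For $u>0$, this equals $u\max\{\phi(2u),b\}$.

\begin{lemma}\label{lem:unif}
With probability at least $1-e^{-N^3}$, for all unit $n$, all $u\in[0,\lambda]$ and all $b\in[\ve_*,1]$,
\begin{equation}
\Big|\sum_\mu k_{u,b}(n\cdot e_\mu)-M_0\Big|+\Big|\sum_\mu e_\mu k_{u,b}(n\cdot e_\mu)-M_1n\Big|\le N^5e^{N\sigma(u,b)} .
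\end{equation}
The same bound holds for any prescribed subset of the patterns, with $P$ in $M_0$ and $M_1$ replaced by its size.
\end{lemma}

\begin{proof}
Fix $n,u,b$ and a unit vector $v$. The variables $k_{u,b}(n\cdot e_\mu)$ and $(v\cdot e_\mu)k_{u,b}(n\cdot e_\mu)$ are bounded by $e^{N\sigma}$. By symmetry, their sums have means $M_0$ and $M_1\,v\cdot n$. Since $k_{u,b}^2=k_{2u,b}$, Eq.~\eqref{eq:means} bounds each total variance by $C\sqrt Ne^{2N\sigma}$.

Bernstein's inequality \cite{blm} states that a sum of independent centered variables bounded by $L$, with total variance $V$, exceeds $x$ in modulus with probability at most $2\exp[-x^2/(2V+2Lx/3)]$. A deviation of $N^4e^{N\sigma}$ thus has probability at most $2e^{-\kappa N^4}$.

Take a union bound over a net of mesh $e^{-N^2}$ in $(n,v,u,b)$, which has $e^{O(N^3)}$ points. The sums, their means and $e^{N\sigma}$ all have Lipschitz constants $e^{O(N)}$, and $e^{N\sigma}\ge1$. The bound therefore extends from the net to all parameters.
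\end{proof}

From now on we work on this event. It yields two descriptions of a single step.

\subsection{One pattern leads}

Let $c=n\cdot e_1$, $b=\max\{\ve_*,\max_{\nu\ge2}n\cdot e_\nu\}$ and $A=e^{Nuc}$. Suppose that $u\ge u_->0$ and $c\ge\max\{b,\phi(2u)\}+\delta$. The truncation then affects only pattern~1. Restoring its weight gives
\begin{equation}
Z=M_0+A(1+r'),\qquad ZF=M_1n+A(e_1+r),\qquad |r|,|r'|\le\bar r:=2N^5e^{-Nu_-\delta}.
\label{eq:lead}
\end{equation}
This is the precise form of Eq.~\eqref{eq:split}.

\subsection{No pattern dominates}\label{app:slow}

Suppose that all overlaps of $n$ are at most $b$, where $b\in[\ve_*,1]$ and $b<\phi(u)$. We use the convention $\phi(0)=\infty$. Then $u<\lambda_*$ and $m(u)<\ve_*$. Define
\begin{equation}
\bar Z(u)=P\,\E e^{Nu\ve},\qquad m_N(u)=\frac{\E[\ve e^{Nu\ve}]}{\E e^{Nu\ve}},\qquad\gamma(u,b)=\psi(u)-\sigma(u,b)>0 .
\end{equation}
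Laplace's method gives $\bar Z=e^{N\psi(u)+o(N)}$, $m_N\to m$ and $m_N'=N\,\mathrm{Var}_u(\ve)\to m'$, uniformly on the relevant compact ranges of $u$. Here $\mathrm{Var}_u$ is the variance under the tilt $e^{Nu\ve}$.

The exponent $\alpha-s(\ve)+u\ve$ decreases for $\ve\ge b$, and is at most $ub$ there. Removing the truncation thus changes $M_0$ and $M_1$ by at most $C\sqrt Ne^{Nub}$. Lemma~\ref{lem:unif} now gives
\begin{equation}
|Z/\bar Z-1|+|ZF/\bar Z-m_N(u)\,n|\le e^{-N\gamma(u,b)+o(N)} .
\label{eq:slow}
\end{equation}
The function $\gamma$ is continuous. It is nonincreasing in $u$, because $\psi'(u)\le\min\{\psi'(2u),b\}$.

Suppose now that $b<\phi(\lambda)$, so that $\gamma(u,b)\ge\gamma(\lambda,b)>0$ for all $u\le\lambda$. As long as all overlaps remain at most $b$, we obtain the following.

(i) While $\rho_t$ is bounded below by a constant, each step turns $n_t$ by at most $e^{-N\gamma(u_t,b)+o(N)}$.

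(ii) In the free dynamics, $\rho_{t+1}=m_N(\lambda\rho_t)+O(e^{-N\gamma(u_t,b)+o(N)})$.

(iii) The inequality $m(\lambda\rho)>\rho>0$ is equivalent to $0<\rho^2<1-1/\lambda$. Thus, for $\lambda>1$, the norm enters any fixed neighborhood of $\rho_\infty$ in $O(1)$ steps and remains in it.

If $\lambda\le1$ and the overlaps of the cue are below $b$ by a fixed margin, the same estimates bring the norm below any fixed $r_0>0$ in $O(1)$ steps. Choose $r_0$ so small that $\phi(\lambda r_0)>1$. Then Eq.~\eqref{eq:slow} holds with $b=1$ throughout $\rho\le r_0$. Since $m(\lambda r_0)<r_0$, the trajectory never leaves this ball. We call this \emph{collapse}.

\section{Proof of the retrieval criterion}\label{app:retrieval}

The argument is deterministic on the event of Lemma~\ref{lem:unif}, so we may take $\mu=1$. Assume $\delta\le1$. Equation~\eqref{eq:criterion} implies $|e_1-e_\nu|\ge\delta$, and hence $e_1\cdot(e_1-e_\nu)\ge\delta^2/2$. The convex cone
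\begin{equation}
K=\{y:\ y\cdot(e_1-e_\nu)\ge\tfrac14\delta^2|y|\ \text{ for all }\nu\ge2\}
\end{equation}
therefore contains $n_0$, and also a ball around $e_1$ whose radius depends only on $\delta$.

\subsection{Fast retrieval}\label{app:fast}

Suppose that $n\in K$, that $u$ is bounded below by a positive constant, and that $c$ exceeds $\phi(u)$ by a fixed margin. By Eq.~\eqref{eq:means}, $M_0/A$ is exponentially small. Equation~\eqref{eq:lead} then gives $F=e_1+O(e^{-\kappa N})$. The new state has $u=\lambda-o(1)$ and $c=1-o(1)$, so it satisfies the same hypotheses, and so do all later states. This proves the proposition when $n_0\cdot e_1\ge\phi(\lambda)+\delta$, which covers the case $\Lambda=\lambda$.

\subsection{Slow retrieval}

Now let $\Lambda=2u_\infty$. We first choose a lower bound $u_-$ for $u_t$. For the projected dynamics, take $u_-=\lambda$.

For the free dynamics, let $\bar u=\min\{u_\infty,\lambda\ve_*\}$. The nondecreasing function $h(u)=\lambda\min\{m(u),\ve_*\}$ satisfies $h(u)>u$ on $(0,\bar u)$. Moreover, $\phi(2\bar u)=\phi(2u_\infty)$. Indeed, if $\bar u<u_\infty$, then $\ve_*<\rho_\infty$, which gives $\bar u>\lambda_*$, and both sides equal $\ve_*$. Choose $u_-<\bar u$ close enough to $\bar u$ that $\phi(2u_-)\le\phi(\Lambda)+\delta/2$.

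Write $\tau_t=\tan\angle(n_t,e_1)$ and $c_t=n_t\cdot e_1$. Let $\bar r$ be as in Eq.~\eqref{eq:lead}, with $\delta^2/4$ in place of $\delta$. We prove by induction that
\begin{equation}
n_t\in K,\qquad u_t\ge u_-,\qquad\tau_t\le\max\{\tau_0,2\bar r\}.
\label{eq:ind}
\end{equation}
These conditions give $c_t\ge c_0-o(1)\ge\phi(2u_t)+\delta/4$, so Eq.~\eqref{eq:lead} applies at time $t$. We check each of them at time $t+1$.

First, $ZF$ is a nonnegative combination of $n_t\in K$ and $e_1+r\in K$. Hence $n_{t+1}\in K$.

Second, in the free dynamics,
\begin{equation}
\rho_{t+1}\ge n_t\cdot F\ge\min\{M_1/M_0,c_t\}-o(1)\ge\min\{m(u_t),\ve_*\}-o(1).
\end{equation}
Thus $u_{t+1}\ge h(u_-)-o(1)\ge u_-$.

Third, the component of $ZF$ along $e_1$ is at least $M_1c_t+A(1-\bar r)$. Its transverse component has norm at most $M_1c_t\tau_t+A\bar r$. Therefore
\begin{equation}
\tau_{t+1}-2\bar r\le(1-w_t)(\tau_t-2\bar r),\qquad w_t=\frac{A(1-\bar r)}{M_1c_t+A(1-\bar r)}\ge\frac13\min\Big\{1,\frac A{M_0}\Big\}.
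\label{eq:contract}
\end{equation}
This closes the induction.

Since $\psi'\le\ve_*<c_0$, the function $\psi(u)-uc_0$ decreases. Equation~\eqref{eq:means} thus gives, uniformly in $t$,
\begin{equation}
w_t\ge\exp\big(-N\max\{0,\psi(u_-)-u_-c_0\}-o(N)\big).
\label{eq:rate}
\end{equation}
It follows that $\limsup_t\tau_t\le2\bar r$, while $\rho_t\ge u_-/\lambda$. Proposition~\ref{prop} is proved.

For the variant with fixed angular steps, note that Eq.~\eqref{eq:lead} makes the tangential part of $F$ point along the geodesic from $n$ to the direction of $e_1+r$. While the angle to $e_1$ exceeds $\vartheta$, a rotation by $\vartheta/2$ stays on this geodesic arc, and hence in $K$. It reduces the angle by $\vartheta/2-o(1)$.

\section{Cues that fail}\label{app:fail}

We prove the second assertion of Theorem~\ref{thm:typ}. It suffices to consider $\theta$ slightly larger than $\Theta$.

\subsection{Capture by a neighbor}\label{app:near}

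Suppose that $\Theta=\frac12\arccos\ve_*$, so that $\cos\Theta\ge\phi(\Lambda)$. Let $e_\nu$ be the nearest neighbor of $e_1$. Put $n_0$ on the geodesic joining them, at angle $\theta$ from $e_1$. Then
\begin{equation}
n_0\cdot e_\nu=\cos(2\Theta-\theta)+o(1),\qquad \cos(2\Theta-\theta)>\max\{\cos\theta,\phi(\Lambda)\}.
\end{equation}
Given $e_1$, $\nu$ and $e_\nu$, each remaining pattern is uniform outside a cap of measure $o(1)$. A union bound shows that their overlaps with $n_0$ are at most $\ve_*+o(1)$. By Proposition~\ref{prop}, this cue retrieves $\nu$, and so it fails for pattern~1.

The same construction proves the remaining case of Theorem~\ref{thm:all}, where $\Theta_{\rm all}=\frac12\arccos\ve_*(2\alpha)<\arccos\phi(\Lambda)$. Use the closest pair in place of $(e_1,e_\nu)$, with $\theta$ slightly above $\Theta_{\rm all}$. Conditionally on this pair, the other patterns are independent and uniform, subject to the event that no closer pair exists. For w.h.p.\ statements about $n_0$, it is simpler to count. Choose a fixed overlap $q<\ve_*(2\alpha)$ with $\frac12\arccos q<\theta$, and consider the pairs whose overlap lies in $[q,q+1/N]$. Their expected number grows exponentially, and by pairwise independence their actual number is asymptotic to it. For a prescribed such pair, the probability that a third pattern has overlap above $\ve_*(\alpha)+\delta$ with the associated cue is $o(1)$. By Markov's inequality, w.h.p.\ at least one pair has no such third pattern. Proposition~\ref{prop} applies to its cue, which therefore fails for the farther member.

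\subsection{A rough landscape}

Now suppose that $\Theta=\arccos\phi(\Lambda)<\frac12\arccos\ve_*$. Then $\phi(\Lambda)>\ve_*$, and so $\Lambda<\lambda_*$. Fix constants such that
\begin{equation}
\Theta<\theta_1<\theta_2<\theta<\tfrac12\arccos\ve_*,\qquad\cos\theta_1<b<\min\{1,\phi(\Lambda)\}.
\end{equation}
Let $U=\{n:\theta_1\le\angle(n,e_1)\le\theta\}$ and $H_0=\{n:\angle(n,e_1)=\theta_1\}$. By Eq.~\eqref{eq:max}, w.h.p.\ all overlaps are at most $\cos\theta_1<b$ everywhere in $U$.

If $u_\infty=0$, any cue in $U$ collapses, and we are done. Assume from now on that $u_\infty>0$.

\begin{lemma}\label{lem:rough}
Let $u_N\to u_\infty$ be deterministic, with $u_N\le\lambda$, and put $\Sigma=e^{N\sigma(u_N,b)}=e^{N\psi(2u_\infty)/2+o(N)}$. For every sufficiently small fixed $\eta>0$, w.h.p.\ there is a unit vector $y$ with $\angle(y,e_1)=\theta_2+o(1)$ and
\begin{equation}
Z(u_N,y)\ge\max_{n\in H_0}Z(u_N,n)+e^{-\eta N}\Sigma .
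\label{eq:rough}
\end{equation}
\end{lemma}

The proof compares $H_0$ with several rotated copies of itself. To exclude near-ties, it holds back a small fraction of the patterns, as in the sprinkling method of percolation theory.

\begin{proof}
Take $\eta<\min\{\alpha,\,u_\infty(\phi(2u_\infty)-b)\}$ and write $k=k_{u_N,b}$. Split $\{2,\dots,P\}$ into deterministic sets $\cA$ and $\cB$, with $|\cB|=\lceil e^{-\eta N}P\rceil$. Put
\begin{equation}
G_{\cA}(n)=\sum_{\mu\in\cA}[k(n\cdot e_\mu)-\E k],
\end{equation}
define $G_{\cB}$ in the same way, and let $G=G_{\cA}+G_{\cB}$.

Fix an integer $J$, and define $\omega$ by $\cos\omega\cos\theta_1=\cos\theta_2$. Take $J+1$ unit vectors with all mutual angles equal to $\omega$. Apply a uniform random orthogonal map, independent of $e_2,\dots,e_P$, and call the images $f_0,\dots,f_J$. We may realize $e_1$ as $f_0$.

Let $H_j=\{n:\angle(n,f_j)=\theta_1\}$. Let $y_j$ maximize $G_{\cA}$ on $H_j$, chosen by a fixed measurable rule from $G_{\cA}$ and $f_j$. The values $V_j=G(y_j)$ are exchangeable.

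\emph{Step 1: $V_0$ is nearly the maximum on $H_0$.} The function $G/(P-1)$ is the average of $G_{\cA'}/|\cA|$ over all subsets $\cA'\subset\{2,\dots,P\}$ of size $|\cA|$. Hence
\begin{equation}
\E\max_{H_0}G\le\frac{P-1}{|\cA|}\,\E\max_{H_0}G_{\cA}.
\end{equation}
Since $y_0$ is independent of the patterns in $\cB$, we also have $\E V_0=\E\max_{H_0}G_{\cA}$. This is at most $2N^5\Sigma$ by Lemma~\ref{lem:unif}, because $|G_{\cA}|\le e^{O(N)}$ on the exceptional event. The nonnegative variable $\max_{H_0}G-V_0$ thus has mean at most $CN^5e^{-\eta N}\Sigma$. By Markov's inequality, w.h.p.
\begin{equation}
\max_{H_0}G\le V_0+\Delta,\qquad\Delta:=e^{-3\eta N/4}\Sigma .
\label{eq:nearmax}
\end{equation}

\emph{Step 2: the points $y_j$ are separated.} Let $i\neq j$. Given $f_i$ and $G_{\cA}$, the vector $f_j$ is uniform at angle $\omega$ from $f_i$. Therefore $y_i\cdot f_j=\cos\theta_2+o(1)$ w.h.p. On the other hand, $y_j\cdot f_j=\cos\theta_1$. So w.h.p.\ $y_i\cdot y_j\le q$ for a constant $q<1$, and $\angle(y_j,e_1)=\theta_2+o(1)$ for $j\ge1$.

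\emph{Step 3: there are no near-ties.} Condition on the $f$'s and on the patterns in $\cA$, with $y_i\cdot y_j\le q$. Up to a constant, $V_i-V_j$ is a sum of $|\cB|$ independent copies of $X=k(y_i\cdot e)-k(y_j\cdot e)$. This variable is centered and bounded by $e^{Nu_Nb}$.

Put $\ve_2=m(2u_\infty)$. Since $2u_\infty<\lambda_*$, we have $0<\ve_2<\ve_*<b$. The event $y_i\cdot e\in[\ve_2,\ve_2+1/N]$ has probability $e^{-Ns(\ve_2)+o(N)}$. Conditionally on it, $y_j\cdot e\le q\ve_2+o(1)$ with probability tending to one, and then $X\ge\frac12e^{Nu_N\ve_2}$. The total variance $V$ therefore satisfies
\begin{equation}
V\ge e^{N[\alpha-\eta+2u_\infty\ve_2-s(\ve_2)]-o(N)}=e^{-\eta N-o(N)}\Sigma^2 .
\end{equation}
By the Berry--Esseen theorem \cite{feller}, a sum of i.i.d.\ centered variables bounded by $L$, with total variance $V$, falls in an interval of length $\ell$ with probability at most $C(\ell+L)/\sqrt V$. Our choice of $\eta$ gives $e^{Nu_Nb}=o(e^{-\eta N}\Sigma)$. Hence w.h.p.\ $|V_i-V_j|>2\Delta$.

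\emph{Step 4: conclusion.} By exchangeability, $V_0$ is the strict maximum of the $V_j$ with probability at most $1/(J+1)$. Combining this with Step~3 and Eq.~\eqref{eq:nearmax}, with probability at least $1-1/(J+1)-o(1)$ some $j\ge1$ satisfies $G(y_j)\ge\max_{H_0}G+\Delta$.

On $U$ the truncation is inactive, so
\begin{equation}
Z(u_N,n)=(P-1)\E k+G(n)+e^{Nu_Nn\cdot e_1}.
\end{equation}
The last term is $o(\Delta)$, which gives Eq.~\eqref{eq:rough} with $y=y_j$. Since $J$ is arbitrary, the lemma follows.
\end{proof}

\subsection{The barrier for the projected dynamics}

Use Lemma~\ref{lem:rough} with $u_N=\lambda$, and take $n_0=y$. Every $n$ on a shortest arc from $n_t$ to $n_{t+1}$ satisfies $(n-n_t)\cdot F(\lambda,n_t)\ge0$. By convexity of $\log Z$,
\begin{equation}
\log Z(\lambda,n)\ge\log Z(\lambda,n_t)+N\lambda\,(n-n_t)\cdot F(\lambda,n_t)\ge\log Z(\lambda,n_t).
\end{equation}
These arcs form a continuous path on which $Z\ge Z(\lambda,y)>\max_{H_0}Z$. The path cannot meet $H_0$, so $\angle(n_t,e_1)>\theta_1$ for all $t$.

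\subsection{The barrier for the free dynamics}

Here $\lambda>1$. Convexity gives the standard majorization \cite{ramsauer}
\begin{equation}
E(\bx)\le E(\bx_t)+\tfrac12|\bx-\bx_{t+1}|^2-\tfrac12|\bx_t-\bx_{t+1}|^2 .
\end{equation}
Thus $E\le E(\bx_t)$ on the whole segment from $\bx_t$ to $\bx_{t+1}$. Put $W(\rho,n)=e^{-\lambda E}=e^{-N\lambda\rho^2/2}Z(\lambda\rho,n)$. It suffices to find a cue whose trajectory reaches a point outside the cone of angle $\theta_1$ at which $W$ exceeds its maximum over $[0,1]\times H_0$.

Write
\begin{equation}
W=\bar W(\rho)[1+g(\rho,n)],\qquad\bar W(\rho)=e^{-N\lambda\rho^2/2}\bar Z(\lambda\rho).
\end{equation}
We have $\partial_uZ=N\,n\cdot ZF$ and $\nabla_nZ=Nu\,ZF$. By Eq.~\eqref{eq:slow}, for $n\in U$, the function $g$ and its radial and tangential derivatives are all bounded by $e^{-N\gamma(\lambda\rho,b)+o(N)}$. Note that $\gamma(u_\infty,b)=\gamma_\infty$, since $b<\phi(2u_\infty)$.

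The function $N^{-1}\log\bar W$ converges uniformly to $\alpha+\zeta(\lambda\rho)-\lambda\rho^2/2$, whose unique maximum on $[0,1]$ is at $\rho_\infty$. Also,
\begin{equation}
(\log\bar W)'=N\lambda[m_N(\lambda\rho)-\rho],\qquad\lambda m'(u_\infty)=\frac1{2\lambda-1}<1 .
\end{equation}
We can therefore fix a small interval $I$ around $\rho_\infty$ on which the following hold:
\begin{itemize}
\item $\rho\mapsto m_N(\lambda\rho)$ is a contraction, uniformly in $N$, with a fixed point $\rho_N\to\rho_\infty$;
\item $-CN\le(\log\bar W)''\le-\kappa N$;
\item $g$ and its first derivatives are at most $e^{-0.9\gamma_\infty N}$.
\end{itemize}

For $\rho\notin I$ and $n\in H_0$, the value $W(\rho,n)$ is exponentially smaller than $\bar W(\rho_N)$. For $\rho\in I$,
\begin{equation}
\log W(\rho,n)-\log W(\rho_N,n)\le-\tfrac12\kappa N(\rho-\rho_N)^2+2e^{-0.9\gamma_\infty N}|\rho-\rho_N| .
\end{equation}
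Maximizing over $\rho$ gives
\begin{equation}
\max_{[0,1]\times H_0}\log W\le\max_{n\in H_0}\log W(\rho_N,n)+e^{-1.8\gamma_\infty N}.
\label{eq:wall}
\end{equation}

Now apply Lemma~\ref{lem:rough} with $u_N=\lambda\rho_N$. Since $\Sigma/\bar Z(u_N)=e^{-N\gamma_\infty+o(N)}$, it yields
\begin{equation}
\log W(\rho_N,y)\ge\max_{n\in H_0}\log W(\rho_N,n)+e^{-N(\gamma_\infty+\eta)-o(N)} .
\label{eq:gap}
\end{equation}

Start from the cue $y$ and run $t=N^2$ steps. By (i) of Appendix~\ref{app:slow}, the total change of direction is at most $e^{-N\gamma(\lambda,b)+o(N)}$, so the direction stays in $U$. By (ii), (iii) and the contraction property, $|\rho_t-\rho_N|\le Ce^{-0.9\gamma_\infty N}$. Compare $(\rho_t,n_t)$ with $(\rho_N,y)$ by changing first the norm and then the direction. This gives
\begin{equation}
\log W(\rho_t,n_t)\ge\log W(\rho_N,y)-CNe^{-1.8\gamma_\infty N}-e^{-N[\gamma_\infty+\gamma(\lambda,b)]+o(N)} .
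\label{eq:reach}
\end{equation}
Choose $\eta<\min\{0.8\gamma_\infty,\gamma(\lambda,b)\}$. The gap in Eq.~\eqref{eq:gap} then exceeds the errors in Eqs.~\eqref{eq:wall} and~\eqref{eq:reach}. After time $N^2$, the trajectory can never cross the cone of angle $\theta_1$. This completes the proof of Theorem~\ref{thm:typ}.

\section{Random cues}\label{app:random}

We prove Theorem~\ref{thm:rand}. By Eq.~\eqref{eq:max}, the overlaps of the cue with $e_2,\dots,e_P$ are w.h.p.\ at most $\ve_*+o(1)$. Part (a) thus follows from Appendix~\ref{app:fast}.

\subsection{Retrieval time and final norm}

In part (b), retrieval follows from Proposition~\ref{prop}. The hypothesis forces $\Lambda=2u_\infty$ and $\lambda<\lambda_*$. In the free dynamics it follows that $\bar u=u_\infty$, so $u_-$ can be taken arbitrarily close to $u_\infty$. Equations~\eqref{eq:contract} and~\eqref{eq:rate} then give
\begin{equation}
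N^{-1}\log T\le\psi(u_\infty)-u_\infty c+o(1).
\end{equation}

For the lower bound, take $b=c+\delta<\min\{1,\phi(\lambda)\}$ with $\delta$ small. Appendix~\ref{app:slow} applies until the direction has moved by $\delta/2$. After $O(1)$ steps, during which the direction changes by an exponentially small amount, we have $|u_t-u_\infty|\le\delta$. Each later step turns the direction by at most $e^{-N[\gamma(u_\infty,c)-O(\delta)]}$. Since $c>\phi(2u_\infty)$,
\begin{equation}
\gamma(u_\infty,c)=\psi(u_\infty)-u_\infty c=\alpha+\zeta(u_\infty)-u_\infty c .
\end{equation}
Letting $\delta\to0$ proves Eq.~\eqref{eq:time}. The same argument proves part (d), where $\gamma(u_\infty,c)=\gamma_\infty$.

Consider now the final norm in the free dynamics. If $\alpha<\alpha_1(u_\infty)$, choose $u_-$ with $\phi(u_-)<1$. Eventually $c_t=1-o(1)$ and $u_t\ge u_-$, so Appendix~\ref{app:fast} applies and the norm becomes $1-o(1)$. If $\alpha>\alpha_1(u_\infty)$, then $\phi(u)>1$ near $u_\infty$. There Eq.~\eqref{eq:slow} holds with $b=1$, that is, in every direction. The trajectory enters any fixed small neighborhood of $\rho_\infty$ in $O(1)$ steps, and never leaves it.

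\subsection{Failure}

Let $c<\ve_*$, and fix $\vartheta'<\frac12\arccos\ve_*(2\alpha)$. Let $\mathcal S$ be the event that all patterns are more than $2\vartheta'$ apart, which holds w.h.p. Let $D_\mu$ be the set of cues whose trajectories eventually stay in the region $\rho\ge\vartheta'$, $\angle(n,e_\mu)\le\vartheta'$.

On $\mathcal S$ the sets $D_\mu$ are disjoint. By exchangeability of the patterns, their normalized volumes satisfy $\E[\mathrm{vol}(D_1)\mathbf 1_{\mathcal S}]\le1/P$. Dividing by the volume of the cap, the random cue lies in $D_1$ with probability at most
\begin{equation}
e^{-N[\alpha-s(c)]+o(N)}+o(1)\to0 .
\end{equation}
Finally, let $u_\infty=0$ and $\ve_*\le c<\phi(\lambda)$. Choosing $b\in(c,\min\{1,\phi(\lambda)\})$ in Appendix~\ref{app:slow} shows that the trajectory collapses. This proves part (c).

\end{document}
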